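\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Neutrino Mass Ordering\\ with an Unknown Number of Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matter effects are expected to fix the ordering of three neutrino masses. We prove that they fix the signed mass pattern however many sterile neutrinos there are. One exact $\nu_e$ survival spectrum suffices, even through layered matter of unknown density, and for generic mixing so does one wrong-sign muon spectrum in known uniform matter. Five baselines give a determination that is stable uniformly in the number of states.
\end{abstract}

\section{Mass Ordering}

Can the order of the neutrino masses be measured before their number is known? For three neutrinos, forward scattering in matter~\cite{wolf} makes long-baseline rates depend on the sign of $\delta m^2_{32}$~\cite{lipari,BGRW}. Barger's review~\cite{barger} reported a proof of principle based on simulated wrong-sign muon spectra at 2800~km, and treated four neutrinos as a separate problem. The degeneracies of the three-neutrino measurement have since been mapped~\cite{BMW}. The NuFit~7.0 global fit prefers the normal ordering by $\Delta\chi^2=2.1$ to $14.2$, depending on the atmospheric data included~\cite{nufit}.

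These conclusions assume the number of states. The effect of one sterile neutrino on the ordering has been studied numerically and with approximate probabilities~\cite{dutta,chatto}. A recent four-neutrino fit finds ``clone'' solutions, in which a mostly sterile state takes the place of $\nu_3$ in $\nu_e$ disappearance. They lower the reactor--accelerator preference for the normal ordering from $2.4\sigma$ to $1.9\sigma$~\cite{clone}. Arbitrarily many sterile states have been treated when their oscillations average out~\cite{fong}, and in vacuum through a spectral function~\cite{banks}. Uniqueness theorems exist for recovering a Hamiltonian of given size from measurements along many lines~\cite{ilma}.

We know of no earlier proof that additional states cannot imitate the wrong mass pattern exactly. With standard interactions, and with no expansion in mixing angles or mass ratios, we show that
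\begin{enumerate}
\item[(i)] one $\nu_e\to\nu_e$ spectrum determines the signed $\delta m^2$ and the $|U_{ei}|^2$ of all states that mix with $\nu_e$, when both the number of neutrinos and the layered density profile are unknown;
\item[(ii)] one $\nu_e\to\nu_\mu$ spectrum in known uniform matter, produced by three neutrinos or by generic $N$-neutrino mixing, determines the signed $\delta m^2$ and the products $U_{\mu i}U_{ei}^*$ against all finite competing models;
\item[(iii)] five baselines extend the conclusion of (i) to infinitely many sterile states, and to data of finite precision uniformly in the number of states.
\end{enumerate}

\section{Vacuum Degeneracies}

Let $M=U\,{\rm diag}(m_i^2)\,U^\dagger$ be an arbitrary $N\times N$ Hermitian matrix in the basis $e,\mu,\tau,s_1,\dots,s_{N-3}$. Let $Q_i$ project on its eigenvalue $m_i^2$, and put $t=1/2E_\nu$. We call
\begin{equation}
\sigma=\sum_i w_i\,\delta_{m_i^2},\qquad w_i=\langle e|Q_i|e\rangle ,
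\end{equation}
the \emph{mass pattern} of $\nu_e$. For a nondegenerate level, $w_i=|U_{ei}|^2$. Oscillations can determine $\sigma$ at best up to a translation.

In vacuum much more is hidden. Take a three-neutrino matrix $M_0$ and set
\begin{equation}
M=M_0\otimes 1+1\otimes{\rm diag}(0,\epsilon,\dots,n\epsilon).
\end{equation}
Let the active states be $\nu_\alpha\otimes\phi$, where $|\phi_k|^2$ is the coefficient of $\zeta^k$ in $q(\zeta)=\prod_{l=1}^n[p_l+(1-p_l)\zeta]$. Every active amplitude is the three-neutrino amplitude times $q(e^{-i\epsilon tL})$. Its modulus is unchanged by any replacement $p_l\to1-p_l$, and by $M_0\to-M_0^*$. For distinct $p_l\in(0,\frac12)$, small $\epsilon$ and unequal splittings in $M_0$, this gives $2^{N/3}$ different mass patterns with the same nine probabilities. The reflection of factors used here is the usual source of ambiguity in phase retrieval~\cite{rosen}. Matter must therefore remove exponentially many solutions.

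\section{Matter Effects}

In a uniform layer the Hamiltonian is
\begin{equation}
H(t)=tM+V,\qquad V=a\,|e\rangle\langle e|-b\,R ,
\end{equation}
where $R$ projects on the span of $\nu_\mu$ and $\nu_\tau$, and
\begin{equation}
a+b=\sqrt2\,G_FN_e,\qquad b=G_FN_n/\sqrt2 .
\end{equation}
With $r=N_n/N_e$, the condition $0<b<2a$ means $0<r<4/3$, and $a<2b$ means $r>2/3$. Rock, water and iron satisfy both.

A \emph{layered medium} consists of finitely many uniform layers with lengths $L_\ell$, total length $L$, and $0<b_\ell<2a_\ell$. Its amplitudes are matrix elements of the ordered product of the $e^{-iH_\ell L_\ell}$. They are entire in $t$, and the antineutrino amplitude is the complex conjugate of the neutrino amplitude at $-t$. Two probabilities that agree on an energy interval, for either neutrinos or antineutrinos, therefore agree for all real $t$.

Amplitudes starting from $\nu_e$ involve only the smallest subspace $\mathcal R$ that contains $e$ and is invariant under $M$ and $R$. This subspace is the same for all layers, and we restrict $H$ to it in the next three sections. There $V$ has the eigenvalue $a$ once, the eigenvalue $-b$ at most twice, and otherwise $0$.

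\section{Eigenvalues in Matter}

By Rellich's theorem~\cite{kato}, the distinct eigenvalue functions $\lambda_j(t)$ of $H(t)$ and their orthogonal projectors $\Pi_j(t)$ are analytic on the real line. They are also algebraic in $t$. We say that $\lambda_j$ \emph{starts at} $\lambda_j(0)$. Exactly one eigenvalue, $\lambda_e$, starts at $a$, and $\Pi_j(0)e=0$ for $j\ne e$. Primes will denote a second model and dots will denote $d/dt$.

The first tool is classical.

\medskip\noindent{\bf Lemma 1.} \emph{If $f_1,\dots,f_n$ are algebraic functions, no two differing by a constant, then $e^{f_1},\dots,e^{f_n}$ are linearly independent over the algebraic functions.}

\medskip\noindent\emph{Proof.} Write a shortest relation as $1+\sum_k\alpha_ke^{h_k}=0$, with $\alpha_k\ne0$ and $h_k$ nonconstant. Its derivative is a shorter relation, so every $\alpha_ke^{h_k}$ is constant and $e^{h_k}$ is algebraic. But $h_k$ has a pole on its compact Riemann surface, where $e^{h_k}$ has an essential singularity. $\square$

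\medskip
The second tool assigns a sign to oscillation phases. Let $\mathbb K$ be the field generated over $\mathbb C(t)$ by the germs at $t=0$ of the eigenvalues of all layers in the two models being compared. It is a splitting field, with a finite Galois group $\mathcal G$. Call the roots of one irreducible factor of $\det(z-H(t))$ a \emph{family}. The group $\mathcal G$ permutes each family transitively.

For any linear combination $f$ of eigenvalues and constants, define
\begin{equation}
\theta(f)=f(0)-\frac1{|\mathcal G|}\sum_{g\in\mathcal G}(gf)(0).
\end{equation}
This is linear and vanishes on constants. It depends only on the function $f$, so it respects every accidental relation among the eigenvalues. If $\lambda_j$ lies in the family $O_j$, whose mean starting value is $\bar v(O_j)$, then $\theta(\lambda_j)=\lambda_j(0)-\bar v(O_j)$.

\medskip\noindent{\bf Lemma 2.} \emph{(a) If $0<b<2a$, then $\theta(\lambda_e-\lambda_j)>0$ for every $j\neq e$.}

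\emph{(b) Suppose also that $a<2b$. If two gaps $\lambda_e-\lambda_j$ and $\lambda'_e-\lambda'_k$ in this medium, from the same or different models, differ by a constant, then they are equal.}

\medskip\noindent\emph{Proof.} The sum of the roots in a family is a polynomial in $t$ of at most linear growth, so it is affine. The Hellmann--Feynman formula gives
\begin{equation}
\Pi_jV\Pi_j=(\lambda_j-t\dot\lambda_j)\,\Pi_j .\label{HF}
\end{equation}
These facts restrict the families in two ways.

First, \emph{if no member of $O_e$ starts at $-b$, then $O_e$ is the only family.} Since $\lambda_e$ is simple, so are all members of $O_e$. Let $\Pi$ be the sum of their projectors at some real $t\ne0$. Summing Eq.~(\ref{HF}) gives
\[
a={\rm tr}\,\Pi V=a\|\Pi e\|^2-b\,{\rm tr}\,\Pi R ,
\]
which forces $\Pi e=e$ and $R\Pi=0$. The range of $\Pi$ thus contains $e$ and is invariant under $R$, $V$ and $M=(H-V)/t$. It is all of $\mathcal R$.

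Second, \emph{no family consists of a single root starting at $-b$.} Such a root is affine. By Eq.~(\ref{HF}), its eigenvectors at $t\neq0$ have $\langle V\rangle=-b$, the minimum of $V$. They are then eigenvectors of $V$, $R$ and $M$ orthogonal to $e$, contradicting the minimality of $\mathcal R$.

Now put $d_j=\bar v(O_e)-\bar v(O_j)$, which vanishes if $\lambda_j\in O_e$. Otherwise $O_e$ has $m=1$ or $2$ members starting at $-b$, so that
\[
\bar v(O_e)=\frac{a-mb}{|O_e|},\qquad |O_e|\ge m+1 .
\]
The family $O_j$ then has at most one member starting at $-b$, and not as its only member. Hence $-b/2\le\bar v(O_j)\le0$. In all cases
\begin{equation}
\min\Big\{0,\frac{a-2b}3\Big\}\le d_j\le\frac{\max(a,b)}2 .\label{d}
\end{equation}
For $j\ne e$ we have $\theta(\lambda_e-\lambda_j)=a-\lambda_j(0)-d_j\ge a-\max(a,b)/2>0$. This proves (a).

For (b), the two gaps have the same $\theta$. If one of them is zero, so is the other by (a). Otherwise $\lambda_j(0)-\lambda_k'(0)=d'_k-d_j$. The left side is $0$ or $\pm b$. For $b/2<a<2b$ the interval~(\ref{d}) is shorter than $b$. Hence the gaps agree at $t=0$, and the constant vanishes. $\square$

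\section{Electron Neutrino Survival}

{\bf Theorem 1.} \emph{Take two models with any finite numbers $N$ and $N'$ of neutrinos. Let each propagate through its own layered medium of total length $L$. Suppose the masses of the first model are distinct. If $P(\nu_e\to\nu_e)$ agrees on an energy interval, then $\sigma'$ is a translate of $\sigma$.}

\medskip
Nothing is assumed about $M'$, about the mixing angles, or about equality of the two media. The proof follows the minimum-phase principle of signal theory: a signal with one-sided frequencies and a dominant constant term is fixed by its modulus. Here $\theta$ supplies the meaning of ``one-sided''.

\medskip\noindent\emph{Proof.} \emph{Step 1: one-sided form.} Insert the eigenprojectors of each layer into the survival amplitude:
\begin{equation}
S(t)=e^{-i\Lambda}\sum_{\bf j}c_{\bf j}\,e^{if_{\bf j}},\qquad
\Lambda=\sum_\ell\lambda^\ell_eL_\ell,\qquad
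f_{\bf j}=\sum_\ell(\lambda^\ell_e-\lambda^\ell_{j_\ell})L_\ell .
\end{equation}
The coefficients $c_{\bf j}=\langle e|\cdots\Pi^2_{j_2}\Pi^1_{j_1}|e\rangle$ are algebraic and analytic at $t=0$. The path with all $j_\ell=e$ has a coefficient $c_0$ with $c_0(0)=1$. Every other path has $c_{\bf j}(0)=0$ and, by Lemma~2(a), $\theta(f_{\bf j})>0$.

Absorb the constants $e^{if_{\bf j}(0)}$ into the coefficients and collect equal exponents. For real $t$ near $0$,
\begin{equation}
S=\frac{c_0}{|c_0|}\,e^{-i\Lambda}F,\qquad F=1+\alpha_0+\sum_{p\ge1}\alpha_pe^{if_p}.
\end{equation}
The $f_p$ are distinct and real, with $f_p(0)=0$ and $\theta(f_p)>0$. The $\alpha_p$ are algebraic, analytic at $0$, and vanish there, and $\alpha_0=|c_0|-1$ is real. By allowing zero coefficients we use the same list of $f_p$ for both models.

\emph{Step 2: $F=F'$.} Put $D=F-F'$ and $\delta_p=\alpha_p-\alpha'_p$. The equality $|F|^2=|F'|^2$ reads
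\begin{equation}
D+\bar D=-D(\bar F-1)-(F'-1)\bar D .\label{DD}
\end{equation}
All exponents vanish at $t=0$, so Lemma~1 lets us compare the coefficients of each exponential. Positivity of $\theta$ excludes $f_p=0$ and $f_p=-f_q$ for $p,q\ge1$. On the left, the coefficient of $e^{if_p}$ is therefore $\delta_p$, and the coefficient of $1$ is $2\delta_0$.

On the right, every coefficient is a combination of the $\delta_q$ and $\bar\delta_q$ with factors that vanish at $t=0$. If the $\delta_p$ were not all zero, the one vanishing to lowest order at $t=0$ would violate Eq.~(\ref{DD}). Hence $F=F'$, and
\begin{equation}
S'=u\,e^{i(\Lambda-\Lambda')}S\label{SS}
\end{equation}
with $u$ algebraic. Since $|S|=|S'|$, this relation continues along the whole real axis with $|u|=1$.

\emph{Step 3: low energies.} As $t\to+\infty$, the bounded algebraic function $u$ has a limit. Each eigenvalue is an affine function of $t$ plus $O(1/t)$. The prefactor in Eq.~(\ref{SS}) is therefore $e^{i\varphi}e^{-ictL}+o(1)$ for some real $\varphi$ and $c$.

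First-order degenerate perturbation theory in $V/t$, applied to each layer, gives
\begin{equation}
S=\sum_i\beta_ie^{-itm_i^2L}+O(1/t),\qquad
\beta_i=\langle e|Q_i\prod_\ell e^{-iQ_iV_\ell Q_iL_\ell}|e\rangle .\label{beta}
\end{equation}
Here $|\beta_i|\le w_i$, with equality for a nondegenerate level. A finite trigonometric sum that tends to zero vanishes identically. So whenever $w_i>0$, the second model has a level at $m_i^2+c$ with $\beta'_i=e^{i\varphi}\beta_i$. Then $w_i'\ge|\beta'_i|=w_i$. Both sets of weights sum to one, so $w'_i=w_i$ and no other level carries weight. $\square$

\medskip
The phases in Eq.~(\ref{beta}) also tell active states from sterile ones. If the mass eigenstate $i$ has sterile fraction $s_i$, then
\begin{equation}
\arg\beta_i=-\sum_\ell L_\ell\,\big[(a_\ell+b_\ell)w_i-b_\ell(1-s_i)\big].
\end{equation}
Suppose both models have distinct masses, both media have the same electron and neutron column densities, and $\sum_\ell b_\ell L_\ell<\pi$. The last condition allows about $10^4$~km of crust. Then $\beta'_i=e^{i\varphi}\beta_i$ implies $s_i-s_k=s'_i-s'_k$ for all states that mix with $\nu_e$. The clone solutions of Ref.~\cite{clone} are thus never exact degeneracies in such a medium.

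\section{Wrong-Sign Muons}

We now take one known uniform layer with $2/3<r<4/3$. Call $M$ \emph{regular} if
\begin{enumerate}
\item[(i)] $M_{\mu e}\ne0$;
\item[(ii)] the full $N\times N$ determinant $\det(z-H(t))$ is irreducible;
\item[(iii)] no combination $\sum n_j\lambda_j$ is constant, for integers $n_j$ that are not all zero and have $\sum n_j=0$.
\end{enumerate}

\noindent{\bf Theorem 2.} \emph{Let $M$ be regular and let $(a+b)L$ not be a multiple of $2\pi$. Let $M'$ be any Hermitian matrix of any finite size that gives the same $P(\nu_e\to\nu_\mu)$ on an energy interval. Then there are real $c$ and $\varphi$ such that, for every real $m^2$,}
\begin{equation}
\langle\mu|Q'(m^2+c)|e\rangle=e^{i\varphi}\langle\mu|Q(m^2)|e\rangle ,\label{prod}
\end{equation}
\emph{where $Q(m^2)$ is the eigenprojector of $M$, taken to be zero off the spectrum.}

\emph{For each $N\ge3$ almost every $M$ is regular. For $N=3$ it suffices that the masses be distinct, that all $U_{ei}\ne0$, and that $M_{\mu e}\ne0$.}

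\medskip
The measured three-neutrino parameters meet the last conditions for every CP phase, because $|U_{\mu3}U_{e3}\delta m_{31}^2|>|U_{\mu2}U_{e2}\delta m^2_{21}|$. Equation~(\ref{prod}) fixes the signed splittings and the CP invariants ${\rm Im}(U_{\mu i}U^*_{ei}U^*_{\mu k}U_{ek})$. Interchanging $e$ and $\mu$ in the amplitude gives the same result for $\nu_\mu\to\nu_e$.

\medskip\noindent\emph{Proof.} Write
\[
S=\sum_jc_je^{-i\lambda_jL},\qquad c_j=\langle\mu|\Pi_j|e\rangle\in\mathbb K .
\]
At small $t$ we have $c_e=tM_{\mu e}/(a+b)+O(t^2)$ and
\begin{equation}
|S|^2=\frac{4t^2|M_{\mu e}|^2}{(a+b)^2}\sin^2\frac{(a+b)L}2+O(t^3).
\end{equation}
Hence $M'_{\mu e}\ne0$, and neither $c_e$ nor $c'_e$ vanishes identically. By (ii) the $c_j$ are Galois conjugates, so none of them vanishes identically.

\emph{Factorization.} Put $\gamma_j=\lambda_j-\lambda_j(0)$. By (iii), the $N-1$ functions $\gamma_j-\gamma_e$ are independent over $\mathbb Q$. Extend them to a basis of the rational span of all the $\gamma_j$ and $\gamma'_k$. Choose an integer $d$ such that this basis, divided by $d$, generates a lattice containing all the $\gamma_j$ and $\gamma'_k$.

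By Lemma~1, the sums $\sum_\gamma k_\gamma e^{-i\gamma L}$ over this lattice, with $k_\gamma\in\mathbb K$, form a Laurent polynomial ring. This ring has unique factorization, and complex conjugation is an automorphism of it. Up to a unit, $S$ is $1+\sum_{j=1}^{N-1}k_jX_j^d$ with all $k_j\ne0$. For $N\ge3$ this is irreducible, since it defines a smooth projective hypersurface of positive dimension. From $S'\bar S'=S\bar S$ we conclude that $S'$ is a monomial times either $S$ or $\bar S$, as in the factorization method of Ref.~\cite{rosen}.

\emph{Exclusion of $\bar S$.} By Lemma~2(b), different $\lambda'_k$ give different monomials. By Lemma~2(a), among the monomials of $S'$ exactly one maximizes $\theta$, namely that of $\lambda'_e$.

The exponents of $\bar S$ are the $-\lambda_j$. By (ii) they form a single family, so $\theta(-\lambda_j)=-\lambda_j(0)+{\rm tr}\,V/N$. This is maximized twice, by the two distinct roots starting at $-b$. So $S'$ is not a monomial times $\bar S$.

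\emph{Matching.} Thus $S'$ is a monomial times $S$, and $\lambda'_e$ is paired with $\lambda_e$. Each $j$ is paired with a $k$ for which $\lambda'_e-\lambda'_k$ and $\lambda_e-\lambda_j$ differ by a constant. By Lemma~2(b) that constant is zero. Hence
\[
\lambda'_k=\lambda_j+\eta(t),\qquad c'_k=u(t)\,c_j ,
\]
with common algebraic functions $\eta$ and $u$, where $|u|=1$. All unpaired $c_k'$ vanish. As $t\to\infty$, $\eta/t$ and $u$ have limits $c$ and $e^{i\varphi}$. The $\Pi_j$ for which $\lambda_j/t\to m^2$ sum in the limit to $Q(m^2)$. This gives Eq.~(\ref{prod}).

\emph{Regularity for general $N$.} Condition (i) fails on a null set. So does (iii), since a relation implies $\sum n_jm_j^2=0$ as $t\to\infty$.

For (ii), discard the null set on which $e$ is not a cyclic vector for $M$. Cyclicity means distinct masses and all $U_{ei}\neq0$, and it does not depend on $M_{ee}$. If the determinant is reducible, some family omits $\lambda_e$, and the sum of its roots is affine. The slope of this sum at $t=0$ is a sum of eigenvalues of the $\mu\tau$ and sterile blocks of $M$, which do not involve $M_{ee}$. Its slope at infinity is a nonempty sum of $m_i^2$, which increases strictly with $M_{ee}$. The slopes can agree for only finitely many values of $M_{ee}$.

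\emph{Regularity for $N=3$.} With $y=z+b$ the determinant is
\[
\prod_i(y-tm_i^2)-(a+b)\sum_iw_i\prod_{k\ne i}(y-tm_k^2).
\]
This is a sum of coprime forms of degrees 3 and 2. In any factorization one factor would be homogeneous and would divide both forms, so (ii) holds. Applying $\theta$ to a relation as in (iii) gives $n_e(a+b)=0$. The other two roots then differ by a constant. Both start at $-b$, so they coincide, which contradicts (ii). $\square$

\section{Infinitely Many Sterile Neutrinos}

Lemma~1 does not apply to a continuum of states, and it gives no control of errors uniform in $N$. A few more baselines remedy both. Let $M$ be a bounded self-adjoint operator with a sterile sector of any dimension, and let $\sigma$ be its spectral measure in the state $e$. Shift $M$ so that $M_{ee}=0$.

\medskip\noindent{\bf Theorem 3.} \emph{Take a known uniform medium with $a,b>0$, and any five baselines}
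\begin{equation}
0<L_1<\dots<L_5\le\frac{\pi}{2(a+b)} .
\end{equation}
\emph{The five $\nu_e$ survival spectra on an energy interval determine $\sigma$.}

\emph{Moreover, for any $\Delta,\eta>0$ there is an $\varepsilon>0$, independent of the number of states, with the following property. If $\|M\|,\|M'\|\le\Delta$ and the five spectra agree within $\varepsilon$ on that interval, then the Wasserstein distance $W_1(\sigma,\sigma')$ is less than $\eta$.}

\medskip
For $Y_e\rho=1.5$~g/cm$^3$ the upper limit on the baselines is about 2700~km.

\medskip\noindent\emph{Proof.} \emph{Step 1: the first difference has at most five parameters.} Let $G=\langle e|(z-H)^{-1}|e\rangle$. Let $A$, $B$ and $C$ be the active, sterile and active-to-sterile blocks of $M$, and put $u=t/z$. Eliminating the sterile states gives the active block of the resolvent as
\begin{equation}
\big[z-V-z\kappa(u)\big]^{-1},\qquad \kappa(u)=uA+u^2C^\dagger(1-uB)^{-1}C .\label{fesh}
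\end{equation}
With $x=z-a$, $y=z+b$, and $\perp$ denoting the $\mu\tau$ block, this gives $G=X/(xX-Y)$, where
\[
X=\det(y-z\kappa_{\perp\perp}),\qquad
Y=z\kappa_{ee}X+z^2\kappa_{e\perp}\,{\rm adj}(y-z\kappa_{\perp\perp})\,\kappa_{\perp e}.
\]
At fixed real $u$, both $X$ and $Y/z$ are real polynomials in $z$ of degree at most 2. At $u=0$ we have $X=y^2$ and $Y=0$. Therefore
\begin{equation}
G-G'=\frac{X'Y-XY'}{(xX-Y)(xX'-Y')},\qquad X'Y-XY'=z\sum_{k\ge1}u^kp_k(z),
\end{equation}
with real polynomials $p_k$ of degree at most 4.

Suppose $G\ne G'$, and let $p_k$ be the first nonzero polynomial. Then
\[
G-G'=t^kg(z)+O(t^{k+1}),\qquad g=\frac{p_k(z)}{z^{k-1}x^2y^4}.
\]
The coefficient of $t^k$ in $G$ is also $x^{-2}\langle e|M[(z-V)^{-1}M]^{k-1}|e\rangle$. This shows that $k\ge2$, that $g=O(z^{-k-1})$ at infinity, and that the pole of $g$ at $-b$ has order at most $k-1$. Thus
\begin{equation}
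g(z)=\frac{p(z)}{(z+b)^h\,z^{k-1}\,(z-a)^2},\qquad \deg p\le h=\min(4,k-1).\label{g}
\end{equation}

\emph{Step 2: a spline with at most four sign changes.} List the roots of this denominator, with multiplicity, as $z_0\le\dots\le z_{h+k}$. None is repeated more than $k$ times. We use three standard properties of the B-splines $B_0,\dots,B_h$, where $B_i$ has knots $z_i,\dots,z_{i+k}$ and unit integral~\cite{deboor}. They are linearly independent. A real combination of them has at most $h$ sign changes. They represent divided differences, so that
\[
\prod_{m=i}^{i+k}\frac1{z-z_m}=\int_{-b}^{a}\frac{B_i(v)\,dv}{(z-v)^{k+1}} .
\]
These $h+1$ independent functions span the space~(\ref{g}). So $g=\int s(v)(z-v)^{-k-1}dv$ for a nonzero real spline $s$ with at most four sign changes.

Since $S=(2\pi i)^{-1}\oint e^{-izL}G\,dz$ and $S(0)=e^{-iaL}$, we obtain
\begin{equation}
P-P'=\frac{2(tL)^k}{k!}\int_0^{a+b}s(a-\xi)\cos\Big(L\xi-\frac{k\pi}2\Big)\,d\xi+O(t^{k+1}).\label{cos}
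\end{equation}

\emph{Step 3: this integral cannot vanish at all five baselines.} Let $s(a-\xi)$ change sign at $m\le4$ points. Choose a nontrivial combination $T$ of the functions $\cos(L_i\xi-k\pi/2)$, $i=1,\dots,m+1$, that vanishes at those points.

On $|\xi|<a+b$ each $\chi_i=\cos L_i\xi$ is positive, and
\[
\partial_\xi^2+L_i^2=\chi_i^{-1}\,\partial_\xi\,\chi_i^2\,\partial_\xi\,\chi_i^{-1}.
\]
By Rolle's theorem this operator lowers the number of zeros, counted with multiplicity, by at most two. Applying $m$ such operators reduces $T$ to a single nonzero sine or cosine, which has at most one zero. So $T$ has at most $2m+1$ zeros on $|\xi|<a+b$.

As $T$ is even or odd, it has at most $m$ zeros in $(0,a+b)$. It therefore changes sign exactly where $s(a-\xi)$ does, and $\int sT\,d\xi\neq0$. By Eq.~(\ref{cos}), one of the five spectra differs.

Equal spectra thus imply $G=G'$. At large $z$, the coefficient of $t^kz^{-k-1}$ in $G$ is the $k$th moment of $\sigma$. Hence $\sigma=\sigma'$.

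\emph{Step 4: finite precision.} If no $\varepsilon$ existed, there would be a sequence of pairs of models whose spectra approach each other while $W_1\geq\eta$. Describe each model by $A$ and the positive $3\times3$ matrix measure $\varrho=C^\dagger E_B(\cdot)C$, where $E_B$ is the spectral resolution of $B$. These data are uniformly bounded and $\varrho$ is supported in $[-\Delta,\Delta]$. We may therefore pass to a subsequence on which they converge weakly.

Each limit is again a bounded model: take the sterile space $L^2(\varrho)$, with $B$ acting by multiplication and $C$ including the constant vectors. By Eq.~(\ref{fesh}), each Taylor coefficient of $S$ and each moment of $\sigma$ is a polynomial in $A$ and finitely many moments of $\varrho$. The $k$th Taylor coefficient of $S$ is bounded by $(\Delta L)^k/k!$, so the spectra converge. The two limit models then have equal spectra but $W_1\ge\eta$, contrary to Step~3. $\square$

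\medskip
Since $|dP/dt|\le2\Delta L$, finitely many energies suffice in the second statement. A small departure $\delta V$ from uniform density changes $P$ by at most $2\int\|\delta V\|\,dx$, and can be included in $\varepsilon$.

\section{Summary}

The proof of principle in Ref.~\cite{barger} concerned one sign in a three-neutrino model. We have shown that matter determines the signed mass pattern with the number of neutrinos left free, although in vacuum $2^{N/3}$ patterns can give identical probabilities. Table~\ref{tab} lists the hypotheses.

\begin{table}[h]
\centering
\caption{Data that determine the signed mass-squared differences.\label{tab}}
\begin{tabular}{lclll}
\hline
channel & baselines & medium & true model & competing model\\
\hline
$\nu_e\to\nu_e$ & 1 & layered, unknown & distinct masses & any finite $N'$\\
$\nu_e\to\nu_\mu$ & 1 & uniform, known & regular & any finite $N'$\\
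$\nu_e\to\nu_e$ & 5 & uniform, known & any bounded $M$ & any bounded $M'$\\
\hline
\end{tabular}
\end{table}

These are uniqueness and stability theorems for coherent probabilities, and they do not forecast the significance of any experiment. The one-baseline results require exact spectra. The tolerance $\varepsilon$ in Theorem~3 is not computed, and five baselines may not be the minimum. Smoothly varying profiles are not covered by Theorem~1, and states with $U_{ei}=0$ do not appear in $\sigma$. The Standard Model potential is essential, since nonstandard interactions that reverse $V$ restore the reflection $M\to-M^*$~\cite{coloma}. Within these limits, no number of sterile neutrinos can exactly imitate the wrong ordering.

\end{document}
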